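\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\bs}{\bar\sigma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\title{Estimation of Manifolds from Data with Unknown Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Samples from a low-dimensional manifold are rarely observed exactly, and the law of the errors is rarely known. We consider observations $X=Y+Z$, where $Y$ has an unknown law on a compact $d$-dimensional submanifold $M\subset\R^D$, and $Z$ is independent noise about which we know only that $\E Z=0$ and $|Z|\le\sigma$. We prove that if $M$ is real-analytic and $\sigma$ is below a threshold depending only on the regularity class, then the law of $X$ determines $M$, the law of $Y$ and the law of $Z$. With $\sigma$ fixed, we estimate $M$ and its tangent spaces from $n$ samples at the rate $n^{-1/2+C\sigma\log(1/\sigma)}$. No estimator does better than $n^{-1/2+c\sigma\log(1/\sigma)}$, even when it is given the law of the noise. For manifolds that are only $C^k$, we reduce the effect of the unknown noise to $\sigma^{k-\gamma}$ for any $\gamma>0$, with a nearly optimal dependence on $n$.
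\end{abstract}

\section{Introduction}

Many data sets are well described as a sample from a low-dimensional submanifold of $\R^D$, seen through measurement errors. Manifold estimation asks for the submanifold itself, as a subset of the ambient space, together with its tangent spaces. Without noise the problem is well understood: a $d$-dimensional $C^k$ manifold can be estimated in Hausdorff distance at the rate $n^{-k/d}$, up to logarithms \cite{GPVWb,AL}. With noise, the basic question is whether more data can remove its effect. That is, does the error tend to zero while the noise level stays fixed?

The known positive answers rest on a specific description of the noise. Genovese et al.\ obtained a polynomial rate for noise that is uniform on normal balls \cite{GPVWa}, and logarithmic rates for Gaussian noise \cite{GPVWb}. Aizenbud and Sober \cite{AS}, whose work is our starting point, treated data uniform on a tube around the manifold. They estimate a point at the rate $n^{-k/(2k+d)}$ and its tangent space at essentially $n^{-(k-1)/(2k+d)}$, using the fact that the manifold is the centre of the tube. For isotropic Gaussian noise of small level $\sigma$, manifold fitting methods reach an error $O(\sigma^2)$ \cite{FILNa,LY}; see \cite{FILNb} for large Gaussian noise. For Gaussian noise of known covariance, algebraic sets can be estimated near their regular points at the parametric rate \cite{GMSS}.

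When the law of the noise is unknown, the problem is one of blind deconvolution. In imaging it has long been approached through the generic irreducibility of multivariate Fourier transforms \cite{LB}. The results closest to ours build on the work of Gassiat, Le Corff and Leh\'ericy \cite{GLL}, who showed that the noise law need not be known if the noise splits into two independent blocks of coordinates. Under this assumption the radius of a sphere can be estimated at an almost parametric rate \cite{CG}, and general classes of supports at logarithmic rates \cite{CGL}. These works allow large and unbounded noise. However, the independence of the blocks drives their argument, and it is tied to a choice of coordinates.

In this paper we show that the geometry of the manifold can replace all structural assumptions on the noise. Our noise is additive, centred and bounded by $\sigma$. It may be anisotropic, asymmetric, discrete or singular. Its coordinates may depend on each other in any way, and its characteristic function may have zeros. For real-analytic manifolds and $\sigma$ below a fixed threshold, we prove that the model is identifiable and that its minimax Hausdorff risk is
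\[
n^{-\frac12+\Theta(\sigma\log(1/\sigma))}.
\]
To our knowledge, this is the first consistency result for manifold estimation at a fixed noise level that assumes nothing about the shape of the additive noise. For $C^k$ manifolds we obtain an error $\sigma^{k-\gamma}$ from polynomially many samples, in place of the $\sigma^2$ of \cite{FILNa,LY}.

The mechanism is as follows. Every direction is normal to a compact manifold at its highest point in that direction. The manifold has no thickness there, so the spread of the data in that direction comes from the noise. This determines each moment of the noise up to errors involving higher moments. The difficulty is to close the resulting infinite hierarchy. We do so with a self-improving inequality: a bound $e^{\rho|z|}$ on the Laplace transform of the difference of two noise laws implies a bound $e^{C(\rho^2+\sigma)|z|}$, with a linear dependence between the prefactors. The square appears because an imaginary step of size $\rho$ along the complexified manifold exceeds its maximal height by only $O(\rho^2)$. The idea that an analytic variety improves the growth of Fourier transforms goes back to the Phragm\'en--Lindel\"of principle of H\"ormander \cite{Ho73}. We also use the classical division method of Ehrenpreis and Malgrange (see \cite{Ho}).

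Section \ref{sec:setting} describes the model and the estimators. The results are stated in Section \ref{sec:main}, where Theorem \ref{thm:main} is the main one, and are proved in Section \ref{sec:proofs}. Section \ref{sec:app} applies them to unbounded noise and outliers. Auxiliary facts are proved in the Appendix.

\section{Problem Setting and Estimator Description}\label{sec:setting}

Let $1\le d<D$. A \emph{manifold} means a compact $d$-dimensional submanifold of $\R^D$ without boundary, contained in the closed unit ball $B(0,1)$. It need not be connected. We write $d_H$ for the Hausdorff distance, $\angle_{\max}$ for the largest principal angle, and $\Pi_p$ for the orthogonal projection onto $(T_pM)^\perp$. The product $x\cdot y=\sum x_iy_i$ is extended bilinearly to $\mathbb C^D$, and $\Omega_r=\{x+iy\in\mathbb C^D:|y|<r\}$.

\begin{definition}
Let $A\ge2$. A \emph{defining map} of $M$ is a map $F$ from $\R^D$ to some Euclidean space such that
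\[
F=0\ \text{ on }M,\qquad |F(x)|\ge A^{-1}\min\{1,\dist(x,M)\}\ \text{ for all }x\in\R^D.
\]
We write $M\in\cC^\omega(A)$ if some defining map extends holomorphically to $\Omega_{1/A}$, with $|F|\le A$ there. For an integer $k\ge2$, we write $M\in\cC^k(A)$ if some defining map is $C^k$, with all derivatives of order $0,\dots,k$ bounded by $A$.
\end{definition}

Every real-analytic manifold lies in some $\cC^\omega(A)$, and every $C^k$ manifold lies in some $\cC^k(A)$ (Remark \ref{rem:all}). The parameter $A$ plays the role of the usual bounds on reach and smoothness.

\subsection{Summary of manifold and sampling assumptions}

Let $\cS^\omega$, respectively $\cS^k$, be the set of triples $(M,\mu,\nu)$ such that:
\begin{enumerate}
\item $M\in\cC^\omega(A)$, respectively $M\in\cC^k(A)$.
\item $\mu$ is a probability measure on $M$ with $A^{-1}r^d\le\mu(B(p,r))\le Ar^d$ for $p\in M$ and $0<r\le1$.
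\item $\nu$ is a probability measure on $B(0,\sigma)$ with mean zero, where $0<\sigma\le1$.
\end{enumerate}
We observe independent samples $X_1,\dots,X_n$ from $\mu*\nu$, with empirical measure $P_n$. The numbers $d,A,\sigma$ are known, and all three members of the triple are unknown. The density of $\mu$ need not be continuous. This is the additive model of \cite{GPVWb,FILNa} with an unknown noise law. It is different from the tube model of \cite{AS} and does not contain it.

Unless stated otherwise, $c,C,\sigma_0$ denote positive constants that depend only on $A$ and $D$, and also on $k$ and $\gamma$ when these are present. They never depend on $\sigma$ or $n$. We put
\[
\bs=\sigma\log(1/\sigma).
\]
We fix a smooth function $0\le\chi\le1$ that equals $1$ on $B(0,1)$ and is supported in $B(0,2)$.

\subsection{Estimator description}

Both estimators search over the model. To make them measurable, we restrict the search to a fixed countable set of triples, dense for the distance $d_H(M,M')+W_1(\mu,\mu')+W_1(\nu,\nu')$, where $W_1$ is the Wasserstein distance. We take the first triple that qualifies.

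\paragraph{Estimator 1: analytic manifolds.}
For probability measures $P,Q$ on $\R^D$, let
\[
\varrho(P,Q)=\sup_{|\omega|=1}\int_{-2}^2\big|P(\omega\cdot x>t)-Q(\omega\cdot x>t)\big|\,dt .
\]
This is a pseudometric, bounded by $W_1$ and by four times the total variation distance. Choose $(\widehat M,\hat\mu,\hat\nu)\in\cS^\omega$ that minimizes $\varrho(\hat\mu*\hat\nu,P_n)$ up to an error $n^{-1/2}$.

\paragraph{Estimator 2: $C^k$ manifolds.}
Fix $\gamma\in(0,1)$ and large constants $K_1,K_2$. Put $J_\gamma=\lceil k^2/\gamma\rceil$, $\ell_n=(\log n)/n$ and
\begin{equation}\label{eq:h}
h=\max\big\{\sigma^{1-\gamma/k},\ (\sigma^2\ell_n)^{1/(2k+d)},\ (K_2\ell_n)^{1/d}\big\}.
\end{equation}
Take a minimal $h/4$-net of $B(0,1)$. For each point $u$ of the net, let $V_u$ be the span of the functions $[\partial^{\mathbf a}(x^{\mathbf b}\chi)]((\cdot-u)/h)$ with $|\mathbf a|\le J_\gamma$ and $|\mathbf b|\le kJ_\gamma$. For a manifold $M'$, put
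\[
\|\phi\|_{M'}=\sup_{\dist(x,M')\le\sigma}|\phi(x)|+h^{k-1}\sup|\phi|.
\]
Call $(M',\mu',\nu')\in\cS^k$ \emph{admissible} if, for all $u$ and all $\phi\in V_u$,
\begin{equation}\label{eq:adm}
\begin{gathered}
d_H(M',\{X_1,\dots,X_n\})\le\sigma+K_1\ell_n^{1/d},\\
\Big|\int\phi\,d(P_n-\mu'*\nu')\Big|\le K_1(h^d\ell_n)^{1/2}\|\phi\|_{M'}.
\end{gathered}
\end{equation}
Output the manifold $\widehat M$ of an admissible triple, or any manifold of the class if there is none.

\section{Main Results}\label{sec:main}

\begin{theorem}\label{thm:main}
There are $\sigma_0,C>0$, with $C\bs\le1/2$ for all $\sigma\le\sigma_0$, such that the following holds. Let $\sigma\le\sigma_0$, $(M,\mu,\nu)\in\cS^\omega$ and $0<\alpha<1$. With probability at least $1-\alpha$, Estimator 1 satisfies
\[
d_H(\widehat M,M)\le\sigma^{-C}\Delta_n^{1-C\bs},\qquad
\angle_{\max}(T_{\hat p}\widehat M,T_pM)\le\sigma^{-C}\Delta_n^{1-C\bs},
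\]
for every $\hat p\in\widehat M$ and every nearest point $p\in M$, where $\Delta_n=\sqrt{\log(2/\alpha)/n}$. Moreover,
\[
\E\,d_H(\widehat M,M)\le\sigma^{-C}n^{-\frac12+C\sigma\log(1/\sigma)}.
\]
If the samples are drawn instead from any $P$ with $\varrho(P,\mu*\nu)\le\beta$, the first two bounds hold with $\Delta_n+\beta$ in place of $\Delta_n$.
\end{theorem}

We derive this from a deterministic statement. For a measure $\lambda$, let $L_\lambda(\zeta)=\int e^{\zeta\cdot x}d\lambda(x)$, so that $L_\lambda(i\xi)$ is its characteristic function.

\begin{theorem}\label{thm:stab}
Let $\sigma\le\sigma_0$, let $(M,\mu,\nu)$ and $(M',\mu',\nu')$ lie in $\cS^\omega$, and put $\delta=\varrho(\mu*\nu,\mu'*\nu')$. Then, for all $\xi\in\R^D$,
\[
|L_{\mu-\mu'}(i\xi)|+|L_{\nu-\nu'}(i\xi)|\le\sigma^{-C}\delta\,e^{22\bs|\xi|},\qquad
d_H(M,M')\le\sigma^{-C}\delta^{1-C\bs}.
\]
In particular, $\mu*\nu=\mu'*\nu'$ implies $M=M'$, $\mu=\mu'$ and $\nu=\nu'$.
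\end{theorem}

The correction $\sigma\log(1/\sigma)$ in the exponent has the right order, and it is not caused by our ignorance of the noise.

\begin{theorem}\label{thm:lower}
Let $A\ge A_0(D)$ and $\sigma\le\sigma_0$. There is $c_\sigma>0$ such that, for every large $n$, some noise law $\nu$ satisfies
\[
\inf_{\widehat M}\ \sup_{(M,\mu):\,(M,\mu,\nu)\in\cS^\omega}\E\,d_H(\widehat M,M)\ge c_\sigma\,n^{-\frac12+c\sigma\log(1/\sigma)}.
\]
The infimum is over all estimators, including those that use $\nu$.
\end{theorem}

Under finite smoothness, ignorance of the noise costs at most a factor $\sigma^{-\gamma}$ and logarithms.

\begin{theorem}\label{thm:Ck}
Let $k\ge2$, $\gamma\in(0,1)$ and $n\ge2$, and let $(M,\mu,\nu)\in\cS^k$. For suitable $K_1,K_2$, with probability at least $1-n^{-k}$, Estimator 2 satisfies
\[
d_H(\widehat M,M)\le Ch^k\asymp\sigma^{k-\gamma}+\Big(\frac{\sigma^2\log n}{n}\Big)^{\frac k{2k+d}}+\Big(\frac{\log n}n\Big)^{\frac kd},
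\]
and $\angle_{\max}(T_{\hat p}\widehat M,T_pM)\le Ch^{k-1}$ for $\hat p,p$ as in Theorem \ref{thm:main}. Conversely, if $A\ge A_0(D,k)$, then even with $\nu$ known, the minimax Hausdorff risk over $\cS^k$ is at least
\[
c\Big[\Big(\frac\sigma{\log(n/\sigma)}\Big)^k+\Big(\frac{\sigma^2}n\Big)^{\frac k{2k+d}}+n^{-\frac kd}\Big].
\]
\end{theorem}

\begin{remark}
Each assumption on the noise is needed for Theorem \ref{thm:stab}. Without centring, a translation can be moved from $\mu$ to $\nu$. Without a bound on $\sigma$, take $\mu$ and $\nu$ uniform on two spheres of different radii centred at $0$, and exchange them. Without independence, an isotropic tangential step of length $\sigma$ turns the uniform law on a sphere of radius $r$ into the uniform law on a sphere of radius $\sqrt{r^2+\sigma^2}$.
\end{remark}

\begin{remark}
We make no claim of computational efficiency, and we do not track how the constants depend on $D$. We do not know whether exact identifiability holds for manifolds that are $C^k$ but not analytic. For these, Theorem \ref{thm:Ck} gives identifiability up to $O(\sigma^{k-\gamma})$.
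\end{remark}

\section{Proofs}\label{sec:proofs}

We write $\langle\lambda,\phi\rangle=\int\phi\,d\lambda$ and $\cF\phi(\xi)=\int e^{-i\xi\cdot x}\phi(x)\,dx$. The letter $\omega$ denotes a unit vector of $\R^D$. Let $H_M(\omega)=\max_{p\in M}\omega\cdot p$, and let $p_\omega\in M$ attain this maximum. Then $\omega$ is normal to $M$ at $p_\omega$. Primed symbols refer to $M'$.

\subsection{Proof of Theorem \ref{thm:stab}}

Put $\epsilon=d_H(M,M')$, $w=\mu-\mu'$, $\eta=\nu'-\nu$ and $\Delta=\mu*\nu-\mu'*\nu'$. Then
\begin{equation}\label{eq:id}
w*\nu'=\mu*\eta+\Delta,\qquad\text{that is,}\qquad L_wL_{\nu'}=L_\mu L_\eta+L_\Delta .
\end{equation}
Integration by parts gives $L_\Delta(z\omega)=z\int e^{zt}\Delta(\omega\cdot x>t)\,dt$ for $z\in\mathbb C$. Therefore
\begin{equation}\label{eq:Delta}
|L_\Delta(z\omega)|\le\delta|z|\max_x e^{(\re z)\,\omega\cdot x},\qquad
|\langle\Delta,\phi\rangle|\le\delta\int|\xi|\,|\cF\phi(\xi)|\,d\xi .
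\end{equation}
Here $x$ ranges over the supports of $\mu*\nu$ and $\mu'*\nu'$, and $\phi$ is any Schwartz function.

The theorem is trivial for $\delta>\sigma^{d+1}$, so we assume $\delta\le\sigma^{d+1}$. This implies
\begin{equation}\label{eq:apriori}
\epsilon\le C\sigma .
\end{equation}
Indeed, suppose that $\epsilon\ge8\sigma$, and say $p'\in M'$ is at distance $\epsilon$ from $M$. The function $\phi=\chi(4(\cdot-p')/\epsilon)$ vanishes on the support of $\mu*\nu$, and $\langle\mu'*\nu',\phi\rangle\ge\mu'(B(p',\epsilon/8))\ge c\epsilon^d$. So \eqref{eq:Delta} gives $c\epsilon^d\le C\delta/\epsilon$.

The central quantity is
\[
N(\rho)=\delta+\sup_{\omega}\ \sup_{z\in\mathbb C}\ e^{-\rho|z|}\,|L_\eta(z\omega)| .
\]
It is nonincreasing in $\rho$, and it is finite for $\rho\ge\sigma$. The proof consists of three arguments, established in Lemmas \ref{lem:w}, \ref{lem:gain} and \ref{lem:low} below. Put $J=D+18d+3$.
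\begin{enumerate}
\item[Arg.\ 1.] $N$ controls the signal: $|L_w(i\xi)|\le\rho^{-1}N(\rho)e^{22\rho|\xi|}$ for $\bs\le\rho\le1$.
\item[Arg.\ 2.] $N$ improves itself: $N(C_1(\rho^2+\sigma))\le C_1\rho^{-J}N(\rho)$ for $\bs\le\rho\le c$.
\item[Arg.\ 3.] For any sufficiently small constant $\rho_1$, we have $N(\rho_1)\le C\delta$ once $\sigma_0$ is small enough.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Choose $\rho_1$ with $2C_1\rho_1^{1/2}\le1$. Then choose $\sigma_0$ so small that $2C_1\sigma\le\bs<\rho_1$. Put $\rho_{i+1}=\max\{\rho_i^{3/2},\bs\}$, and stop on reaching $\bs$. Since $C_1(\rho_i^2+\sigma)\le\rho_{i+1}$, Argument 2 gives $N(\rho_{i+1})\le\rho_i^{-J-1}N(\rho_i)$. The product of the $\rho_i$ that exceed $\bs$ is at least $\bs^{1+2/3+4/9+\cdots}=\bs^3$. With Argument 3, we get
\[
N(\bs)\le C\bs^{-3(J+1)}\delta\le\sigma^{-C}\delta .
\]
This bounds $L_\eta$, and Argument 1 then bounds $L_w$. The first inequality follows.

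For the second, assume $\epsilon>0$ and put $\Lambda=\log(1/\epsilon)$. By symmetry we may assume that some $p'\in M'$ is at distance $\epsilon$ from $M$. Let $F$ be the defining map of $M$, and let $f=e\cdot F$ with $e=F(p')/|F(p')|$. Then $f=0$ on $M$, and Lemma \ref{lem:geo}(b) gives
\[
f(x)\ge\epsilon/A-C\epsilon\Lambda|x-p'|\qquad(x\in M').
\]
Let $b(x)=\prod_j(\sin x_j/x_j)^{2D+4}$. This function is nonnegative on $\R^D$, and $|b(x+iy)|\le Ce^{C|y|}(1+|x|)^{-D-2}$. For $R\ge1$, put $b_R=b(R(\cdot-p'))$. The mass bounds on $\mu'$, applied on dyadic shells, give
\[
\langle\mu',b_R\rangle\ge cR^{-d},\qquad\langle\mu',|\cdot-p'|\,b_R\rangle\le CR^{-d-1}.
\]
Take for $R$ a large constant multiple of $\Lambda$, and apply \eqref{eq:pair} below with $\rho=\bs$:
\[
c\epsilon R^{-d}\le\langle\mu',fb_R\rangle=|\langle w,fb_R\rangle|\le\sigma^{-C}\delta\,e^{C\bs R}.
\]
Since $R^d\le C\bs^{-d}e^{\bs R}$, we obtain $\epsilon^{1+C\bs}\le\sigma^{-C}\delta$. This implies the claim.
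\end{proof}

\begin{lemma}\label{lem:w}
Let $\bs\le\rho\le1$. Then $|L_w(i\xi)|\le\rho^{-1}N(\rho)e^{22\rho|\xi|}$ for all $\xi\in\R^D$. Consequently, if $\psi$ is holomorphic near the closure of $\Omega_{44\rho}$ and $|\psi(x+iy)|\le S(1+|x|)^{-D-1}$ there, then
\begin{equation}\label{eq:pair}
|\langle w,\psi\rangle|\le C\rho^{-D-1}N(\rho)\,S .
\end{equation}
\end{lemma}

\begin{proof}
Write $\xi=t\omega$ with $t>0$, and put $f(z)=L_w(z\omega)$ and $g(z)=L_{\nu'}(z\omega)$. Then $g(0)=1$ and $|g(z)|\le e^{\sigma|\re z|}$. By \eqref{eq:id}, \eqref{eq:Delta} and $|z|\le\rho^{-1}e^{\rho|z|}$,
\[
|f(z)g(z)|\le\rho^{-1}N(\rho)\,e^{\rho|z|+2|\re z|}.
\]
We first find a point near $it$ where $g$ is not too small. By Hadamard's three circles theorem, $u(r)=\log\max_{|z-it|\le r}|g(z)|$ is convex in $\log r$. We have $u(t)\ge0$ and $u(et)\le e\sigma t$. Hence
\[
u(\rho t)\ge-e\sigma t\log(1/\rho)\ge-3\rho t,
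\]
because $\sigma\log(1/\rho)\le\bs\le\rho$. So there is $z_0$ with $|z_0-it|\le\rho t$ and $|g(z_0)|\ge e^{-3\rho t}$.

On the disc $|z-z_0|\le2\rho t$ we have $|\re z|\le3\rho t$ and $|z|\le4t$. Thus $|g|\le e^{\rho t}$ and $|fg|\le\rho^{-1}N(\rho)e^{10\rho t}$ on this disc. Lemma \ref{lem:div} with $\theta=1/2$ gives $|f(it)|\le\rho^{-1}N(\rho)e^{22\rho t}$.

Finally, a shift of contour gives $|\cF\psi(\xi)|\le CSe^{-44\rho|\xi|}$. Now \eqref{eq:pair} follows from $\langle w,\psi\rangle=(2\pi)^{-D}\int\cF\psi(\xi)L_w(i\xi)\,d\xi$.
\end{proof}

The next two lemmas use the holomorphic functions $U$ and $G$ of Lemma \ref{lem:UG}. Near $M$, they behave like the normal displacement from $M$ and the squared distance to $M$.

\begin{lemma}\label{lem:gain}
For $\bs\le\rho\le c$, we have $N(C_1(\rho^2+\sigma))\le C_1\rho^{-J}N(\rho)$.
\end{lemma}

\noindent\textbf{Idea of the proof.} The measure $w$ sees a test function only on $M\cup M'$. We replace $e^{z\omega\cdot x}$ by a function that has the same values there but is much smaller on the complex tube.

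\begin{proof}
Put $\kappa=\rho^2+\sigma$ and $N=N(\rho)$, and fix $\omega$.

\emph{Step 1: a better bound on $L_w$.} Let $a=\re z>0$ and $|z|\le20a$. For a large constant $C_0$, put
\[
\Theta(\zeta)=z\,\omega\cdot U(\zeta)+C_0(1+a)G(\zeta),
\]
and define $\Theta'$ in the same way from $M'$. Let $\zeta=x+iy$ with $|y|\le44\rho$. Let $p\in M$ be a nearest point to $x$, and put $r=|x-p|$. We have $U(p)=0$, $DU(p)=\Pi_p$ and $\Pi_p(x-p)=x-p$. Taylor's formula therefore gives
\[
\zeta-U(\zeta)=p+i(y-\Pi_py)+O(r^2+|y|^2).
\]
By Lemma \ref{lem:geo}(a),
\[
20\,|\omega-\Pi_p\omega|\,|y|\le H_M(\omega)-\omega\cdot p+C|y|^2 .
\]
It follows that
\[
\re\big(z\,\omega\cdot(\zeta-U(\zeta))\big)\le aH_M(\omega)+Ca(r^2+|y|^2).
\]
Since $\re G(\zeta)\ge cr^2-C|y|^2$, for $C_0$ large we obtain
\begin{equation}\label{eq:Theta}
\re\big(z\,\omega\cdot\zeta-\Theta(\zeta)\big)\le a\big(H_M(\omega)+C\rho^2\big)+C-\dist(x,M)^2 .
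\end{equation}
The same holds for $\Theta'$ and $M'$, and $H_{M'}\le H_M+C\sigma$ by \eqref{eq:apriori}. Now define
\[
\psi(\zeta)=e^{z\omega\cdot\zeta}\Big(e^{-\Theta}+\Theta\int_0^1e^{-(1-t)\Theta-t\Theta'}dt\Big).
\]
The bracket equals $1$ if $\Theta=0$. It also equals $1$ if $\Theta'=0$. Thus $\psi=e^{z\omega\cdot\zeta}$ on $M\cup M'$, and $L_w(z\omega)=\langle w,\psi\rangle$.

Each exponent occurring in $\psi$ is a convex combination of $z\omega\cdot\zeta-\Theta$ and $z\omega\cdot\zeta-\Theta'$. Also, $|\Theta|\le C(1+a)(1+|x|^2)$. So \eqref{eq:Theta} gives
\[
|\psi(x+iy)|\le C(1+a)\,e^{a(H_M(\omega)+C\kappa)}(1+|x|)^{-D-1},
\]
and \eqref{eq:pair} yields
\begin{equation}\label{eq:Lw}
|L_w(z\omega)|\le C\rho^{-D-1}N\,(1+a)\,e^{a(H_M(\omega)+C\kappa)} .
\end{equation}

\emph{Step 2: division by $L_\mu$.} Put $f(z)=L_\eta(z\omega)$ and $g(z)=e^{-zH_M(\omega)}L_\mu(z\omega)$. Then $|g|\le1$ for $\re z\ge0$. For real $s>0$, positivity of $\mu$ gives
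\[
g(s)\ge e^{-1}\mu\big(B(p_\omega,(1+s)^{-1})\big)\ge c(1+s)^{-d}.
\]
On the disc $|z-s|\le0.9s$ we have $|z|\le19\re z$. So \eqref{eq:id}, \eqref{eq:Delta} and \eqref{eq:Lw} give, on this disc,
\[
|fg|\le C\rho^{-D-1}N(1+s)e^{C\kappa s}.
\]
Lemma \ref{lem:div} with $\theta=0.8$ applies at $z=s(1\pm i)/2$ and gives
\[
|f(z)|\le C\rho^{-D-1}N(1+s)^{9d+1}e^{C\kappa s}\le C\rho^{-J}Ne^{C\kappa|z|}.
\]
In the last step we used $1+s\le\rho^{-2}e^{\rho^2s}$.

\emph{Step 3: all complex $z$.} Replacing $\omega$ by $-\omega$, we have the last bound on all four rays $\arg z=\pm\pi/4,\pm3\pi/4$. The function $f$ is entire of exponential type. The Phragm\'en--Lindel\"of theorem, applied in each of the four sectors between these rays, gives $|f(z)|\le C\rho^{-J}Ne^{\sqrt2C\kappa|z|}$ on $\mathbb C$.
\end{proof}

\begin{lemma}\label{lem:low}
For every sufficiently small constant $\rho$, we have $N(\rho)\le C_\rho\delta$ whenever $\sigma\le\rho^{2(J+D+3)}$.
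\end{lemma}

\noindent\textbf{Idea of the proof.} By Lemma \ref{lem:gain}, the moments of $\eta$ of order above $J$ are negligible. The remaining ones can be read in the normal directions.

\begin{proof}
In this proof the constants do not depend on $\rho$. Note that $\bs\le\rho$, and put $N=N(\rho)$. Consider the tensors $m_j=\int u^{\otimes j}d\eta(u)$, with the norm $\|m_j\|=\sup_\omega|m_j(\omega,\dots,\omega)|$. By polarization, their Euclidean norms satisfy $|m_j|\le C^j\|m_j\|$. Both noise laws are centred, so $m_0=0$ and $m_1=0$. The power series of $L_\eta(z\omega)$, and Cauchy's estimate on the circle $|z|=j/r$, give
\begin{equation}\label{eq:mom}
N\le\delta+\sup_{j\ge2}\rho^{-j}\|m_j\|,\qquad\|m_j\|\le(3r)^jN(r)\quad(r\ge\sigma).
\end{equation}
In particular $\|m_j\|\le N$. Taking $r=2C_1\rho^2$ and using Lemma \ref{lem:gain}, we get
\begin{equation}\label{eq:high}
\|m_i\|\le C_1\rho^{-J}(6C_1\rho^2)^i\,N\qquad\text{for all }i.
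\end{equation}

Fix $2\le j\le J$ with $m_j\ne0$, and consider the test function
\[
\phi(\zeta)=e^{-\zeta\cdot\zeta}\,m_j\big(U(\zeta),\dots,U(\zeta),U'(\zeta)\big)\big/\|m_j\| .
\]
On a tube of fixed width, it is holomorphic and bounded by $Ce^{-|\re\zeta|^2}$. It vanishes on $M\cup M'$, so $\langle w,\phi\rangle=0$. Hence $\langle w*\nu',\phi\rangle=\langle w,\psi\rangle$, where $\psi=\int(\phi(\cdot+u)-\phi)\,d\nu'(u)$. We can apply \eqref{eq:pair} to $\psi$ with $S=C\sigma$. Together with \eqref{eq:id} and \eqref{eq:Delta}, this gives
\begin{equation}\label{eq:small}
|\langle\mu*\eta,\phi\rangle|\le C\sigma\rho^{-D-1}N+C\delta .
\end{equation}

On the other hand, we can expand $\phi$ in its Taylor series at the points of $M$:
\[
\langle\mu*\eta,\phi\rangle=\sum_{i\ge2}\frac1{i!}\int\big\langle m_i,D^i\phi(p)\big\rangle\,d\mu(p).
\]
By Cauchy's estimates, the $i$th term is at most $C^i\|m_i\|$ in absolute value. By \eqref{eq:high}, the terms with $i>J$ therefore sum to $O(\rho^{J+2}N)$.

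Consider next the terms with $i\le j$. For $p\in M$, \eqref{eq:apriori} and Lemma \ref{lem:geo}(b) show that $U'-U$ and its first derivative are $O(\sqrt\sigma)$ at $p$. Also $U(p)=0$ and $DU(p)=\Pi_p$. So the Taylor polynomial of degree $j$ of $u\mapsto\phi(p+u)$ equals
\[
e^{-|p|^2}\,m_j(\Pi_pu,\dots,\Pi_pu)\big/\|m_j\| ,
\]
up to coefficients of size $O(\sqrt\sigma)$. The terms with $i\le j$ therefore sum to
\[
\frac1{\|m_j\|}\int e^{-|p|^2}\,\big|\Pi_p^{\otimes j}m_j\big|^2\,d\mu(p)+O(\sqrt\sigma\,N).
\]
Choose $\omega$ with $|m_j(\omega,\dots,\omega)|=\|m_j\|$. We have $\Pi_{p_\omega}\omega=\omega$, and $p\mapsto\Pi_p=DU(p)$ is Lipschitz. Hence, for $p\in M\cap B(p_\omega,c)$,
\[
\big|\Pi_p^{\otimes j}m_j\big|\ge|m_j(\Pi_p\omega,\dots,\Pi_p\omega)|\ge\|m_j\|/2 .
\]
This set has $\mu$-measure at least $c$, so the main term above is at least $c\|m_j\|$.

Comparing with \eqref{eq:small} and using the assumption on $\sigma$, we conclude that
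\[
\|m_j\|\le C\sum_{i=j+1}^J\|m_i\|+C\rho^{J+2}N+C\delta\qquad(2\le j\le J).
\]
Downward induction on $j$ gives $\|m_j\|\le C(\rho^{J+2}N+\delta)$ for all $j\le J$. For $i>J$, \eqref{eq:high} gives $\rho^{-i}\|m_i\|\le C\rho N$. Now \eqref{eq:mom} yields
\[
N\le C\rho N+C\rho^{-J}\delta .
\]
Since $N$ is finite, the lemma follows once $C\rho\le1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Half-spaces form a Vapnik--Chervonenkis class of dimension $D+1$, so $\E\varrho(P_n,P)\le Cn^{-1/2}$ \cite{DL}. Changing one sample changes $\varrho(P_n,P)$ by at most $4/n$. By the bounded differences inequality, $\varrho(P_n,P)\le C\Delta_n$ with probability at least $1-\alpha$. The definition of the estimator gives
\[
\varrho(\hat\mu*\hat\nu,\mu*\nu)\le2\varrho(P_n,\mu*\nu)+n^{-1/2}\le2\varrho(P_n,P)+2\beta+n^{-1/2}.
\]
Theorem \ref{thm:stab} now bounds $\epsilon=d_H(\widehat M,M)$ in probability, and by Jensen's inequality in expectation. By Lemma \ref{lem:geo}(b), the angle is at most $C\epsilon\log(3/\epsilon)\le C\bs^{-1}\epsilon^{1-\bs}$. This has the stated form after enlarging $C$. \qed

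\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

We use Le Cam's two-point bound \cite{Ts}. Suppose that two triples have data densities $q_0,q_1$ with $\int(\sqrt{q_0}-\sqrt{q_1})^2\le1/n$. Then every estimator has risk at least $c\,d_H(M_0,M_1)$ under one of them.

\emph{The manifolds.} Let $M_0$ be the sphere of radius $1/2$ centred at $0$ in $\R^{d+1}\times\{0\}$. Let $\mu_0$ be uniform on $M_0$, and put $p_0=e_{d+1}/2$. A defining map of $M_0$, bounded on $\Omega_1$, is
\[
F_0(\zeta)=(\zeta\cdot\zeta-\tfrac14,\ \zeta_{d+2},\dots,\zeta_D)\big/(4+\zeta\cdot\zeta).
\]
For large $\Lambda$, put $\epsilon=e^{-3\Lambda}$ and
\[
v(\zeta)=\cos(\Lambda\zeta_1)\,e^{-\Lambda(\zeta-p_0)\cdot(\zeta-p_0)},\qquad\Phi(\zeta)=\zeta+\epsilon v(\zeta)e_{d+1}.
\]
On $\Omega_1$ we have $|\epsilon v|\le e^{-\Lambda}$. On $\R^D$ we have $|v|\le1$ and $|\nabla v|\le C\Lambda$, so $\Phi$ is a diffeomorphism with
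\[
\Phi^{-1}(p)=p-\epsilon v(p)e_{d+1}+O(\epsilon^2\Lambda).
\]
Let $M_1=\Phi^{-1}(M_0)$, with defining map $F_0\circ\Phi$, and let $\mu_1$ be the image of $\mu_0$ under $\Phi^{-1}$. Both pairs satisfy our assumptions for $A\ge A_0$, and $d_H(M_0,M_1)\ge\epsilon/2$. With $V(\xi)=\int e^{i\xi\cdot p}v\,d\mu_0$,
\begin{equation}\label{eq:lin}
|L_{\mu_1-\mu_0}(i\xi)|\le\epsilon|\xi|\,|V(\xi)|+C\epsilon^2\Lambda(1+|\xi|)^2 .
\end{equation}

\emph{Where $V$ is small.} On $M_0$ we have $|p-p_0|^2=\frac12-p_{d+1}$. So $V(\xi)$ is the average over both signs of $e^{-\Lambda/2}L_{\mu_0}(\Lambda e_{d+1}+i(\xi\pm\Lambda e_1))$. For $\zeta\in\mathbb C^{d+1}$, rotation invariance and analytic continuation give $L_{\mu_0}(\zeta)=\int e^{\sqrt{\zeta\cdot\zeta}\,p_1}d\mu_0$. Thus each of the two terms is at most $e^{-(\Lambda-a)/2}$ in modulus, where
\[
a=\big|\re\sqrt{(\Lambda+it)^2-s^2}\big|,\qquad t=\xi_{d+1},\qquad s^2=(\xi_1\pm\Lambda)^2+\xi_2^2+\dots+\xi_d^2 .
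\]
If $a>0$, separating real and imaginary parts gives $\Lambda^2-a^2=s^2a^2/(a^2+t^2)$.

Put $\ell=\sigma^{1/8}$. Suppose that $|\xi|\le\Lambda/\ell$ and $|\xi_1\pm\Lambda|\ge\ell\Lambda$ for both signs. Then either $a\le\Lambda/2$, or the last identity gives $\Lambda-a\ge\ell^4\Lambda/16$. In both cases $|V(\xi)|\le e^{-\sqrt\sigma\Lambda/32}\le e^{-c\bs\Lambda}$.

\emph{The noise.} We choose it to suppress all other frequencies. Let $\lambda$ be uniform on $[-\pi/\Lambda,\pi/\Lambda]^D$, so that $L_\lambda(i\xi)=\prod_j\sin(\pi\xi_j/\Lambda)/(\pi\xi_j/\Lambda)$. If $|\xi|\ge\Lambda/\ell$, or if $|\xi_1\pm\Lambda|\le\ell\Lambda$ for one sign, then $|L_\lambda(i\xi)|\le C\ell$.

Let $g=b^4$ be a probability density supported in $B(0,\sigma/2)$, obtained by rescaling a fixed one, with $b\ge0$ smooth and even. Take
\[
\nu=\lambda^{*m}*g,\qquad m=\lfloor\sigma\Lambda/(2\pi\sqrt D)\rfloor .
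\]
This law is centred and supported in $B(0,\sigma)$. For large $\Lambda$ we have $(C\ell)^m\le e^{-c\bs\Lambda}$, so $|VL_\lambda^m|\le e^{-c\bs\Lambda}$ at every frequency. Let $q_i$ be the density of $\mu_i*\nu$. These densities are supported in $B(0,2)$, and $L_g(i\xi)$ decays rapidly. So \eqref{eq:lin} and Fourier inversion give
\[
\|q_0-q_1\|_1\le C_\sigma\,\epsilon\,e^{-c\bs\Lambda}.
\]

\emph{The Hellinger distance.} The function $\Psi(s,t)=(s-t)^4/(s+t)^3$ is jointly convex on the positive quadrant, and $\Psi(b_1^4,b_2^4)\le4^4(b_1-b_2)^4$. The densities $q_0,q_1$ are mixtures of translates of $g$, and we can couple the mixing variables within distance $\epsilon$. Hence $\int\Psi(q_0,q_1)\le C_\sigma\epsilon^4$. By H\"older's inequality,
\[
\int(\sqrt{q_0}-\sqrt{q_1})^2\le\int\frac{(q_0-q_1)^2}{q_0+q_1}
\le\|q_0-q_1\|_1^{2/3}\Big(\int\Psi(q_0,q_1)\Big)^{1/3}\le C_\sigma\,\epsilon^{2+c\bs}.
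\]
Choose $\Lambda$ so that the right side equals $1/n$. Le Cam's bound finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm:Ck}}

The upper bound follows the pattern of Lemma \ref{lem:low}, at the scale $h$. No self-improvement is needed, because the high moments of the noise are already small at this scale. We fix $K_1$ first and then $K_2\ge1$. The constants below do not depend on $K_2$. We may assume that $h$ is smaller than a constant, since otherwise the bound is trivial. By \eqref{eq:h},
\begin{equation}\label{eq:scales}
\sigma/h\le h^{\gamma/k},\qquad(\sigma/h)^{J_\gamma}\le h^k,\qquad\sigma(\ell_n/h^d)^{1/2}\le h^k,\qquad\ell_n/h^d\le K_2^{-1}.
\end{equation}

\emph{The true triple is admissible.} We claim that, with probability at least $1-n^{-k}$, it satisfies \eqref{eq:adm} with $K_1/2$ in place of $K_1$. The first inequality follows from the lower mass bound and a union bound over a net of $M$.

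For the second, let $\phi\in V_u$ with $\|\phi\|_M\le1$. Then $|\phi(X_1)|\le1$ and $\E\phi(X_1)^2\le Ch^d$. Apply Bernstein's inequality on a $\frac12$-net of the unit ball of $V_u$, whose dimension is bounded. Then take a union bound over the at most $Cn^D$ points $u$. This proves the claim for $K_1$ large. By continuity, the countable search set then contains an admissible triple.

It remains to compare two admissible triples. Put $\epsilon=d_H(M,M')$ and $\theta=\epsilon/h$. Name the triples so that some $p'\in M'$ is at distance $\epsilon$ from $M$. By \eqref{eq:adm}, $\theta\le2\sigma/h+2K_1K_2^{-1/d}$, which is as small as we wish.

\emph{Test functions.} Let $F$ be the defining map of $M$. Take $p\in M\cup M'$, a net point $u$ within $h/4$ of $p$, and a vector $e$ with $|e|\le A$. Let $f$ be the Taylor polynomial of degree $k-1$ of $e\cdot F$ at $p$. For $1\le j\le J_\gamma$, put
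\[
\phi=(f/h)^j\chi_u,\qquad\chi_u=\chi((\cdot-u)/h).
\]
On $B(p,3h)$ we have $|f-e\cdot F|\le Ch^k$ and $|f|\le Ch$. Hence $|D^i\phi|\le C_ih^{-i}$. On this ball, $|f/h|\le Ch^{k-1}$ at points of $M$, and $|f/h|\le C(\theta+h^{k-1})$ at points of $M'$.

Let $q$ and $1+\sum_{i=2}^{J_\gamma}\kappa_i$ be the Taylor polynomials of degree $J_\gamma$ at $0$ of $1/L_{\nu'}$ and $L_\nu/L_{\nu'}$, with $\kappa_i$ homogeneous of degree $i$. Their coefficients of degree $i$ are $O(\sigma^i)$. They have no linear terms, because the noise is centred. The function $\tilde\phi=q(\partial)\phi$ lies in $V_u$, and $|\tilde\phi-\phi|\le C\sigma/h$. Therefore
\[
\|\tilde\phi\|_M+\|\tilde\phi\|_{M'}\le C(\sigma/h+\theta+h^{k-1}).
\]
By Taylor's formula, $\int\tilde\phi(\cdot+x)\,d\nu'(x)$ equals $\phi$, and $\int\tilde\phi(\cdot+x)\,d\nu(x)$ equals $\phi+\sum_i\kappa_i(\partial)\phi$. In both cases the error is $O((\sigma/h)^{J_\gamma+1})$ and is supported in $B(u,3h)$. Applying \eqref{eq:adm} to $\tilde\phi$ for both triples, and using \eqref{eq:scales}, we get
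\begin{equation}\label{eq:key}
\Big|\langle\mu',\phi\rangle-\Big\langle\mu,\ \phi+\sum_i\kappa_i(\partial)\phi\Big\rangle\Big|\le Ch^dE,\qquad E=h^{k-1}+K_2^{-1/2}\theta .
\end{equation}
Put $t_i=h^{-i}\sup_\omega|\kappa_i(\omega)|$ and $T=\sum_it_i$. Then $|\kappa_i(\partial)\phi|\le Ct_i$.

\emph{The case $j\ge2$ bounds the noise.} Choose $\omega$ that maximizes $|\kappa_j(\omega)|$, and take $p=p_\omega\in M$. Since $\omega$ is normal at $p$, the proof of Lemma \ref{lem:geo} shows that $DF(p)^Te=\omega$ for some $e$ with $|e|\le A$. Then $\nabla f=\omega+O(h)$ on $B(p,3h)$.

On $M$, every undifferentiated factor $f/h$ is $O(h)$. So Leibniz's rule gives, on $M$,
\[
\kappa_i(\partial)\phi=O(ht_i)\quad(i<j),\qquad\kappa_j(\partial)\phi=j!\,h^{-j}\kappa_j(\omega)\chi_u+O(ht_j).
\]
Also $\langle\mu,\chi_u\rangle\ge ch^d$, and $|\langle\mu,\phi\rangle|+|\langle\mu',\phi\rangle|\le Ch^d(\theta^2+h^{k-1})$. Thus \eqref{eq:key} yields
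\[
t_j\le C\Big(\theta^2+E+hT+\sum_{i>j}t_i\Big).
\]
By downward induction, and since $h$ is small, $T\le C(\theta^2+E)$.

\emph{The case $j=1$ bounds the manifold.} We may assume $\epsilon\ge C_2h^k$ for a large constant $C_2$, since otherwise the bound holds. Take $p=p'$ and $e=F(p')/|F(p')|$. By Lemma \ref{lem:geo}(b), on $M'\cap B(p',3h)$,
\[
f\ge\epsilon/A-C\epsilon^{1-1/k}h-Ch^k\ge\epsilon/(2A).
\]
So $\langle\mu',\phi\rangle\ge c\theta h^d$, and \eqref{eq:key} gives
\[
\theta\le C(T+E)\le C\big(\theta^2+K_2^{-1/2}\theta+h^{k-1}\big).
\]
For $K_2$ large and $h$ small, the first two terms can be absorbed. Hence $\epsilon\le Ch^k$. The bound on the angle follows from Lemma \ref{lem:geo}(b).

\emph{The lower bound.} We keep $M_0,\mu_0,p_0,F_0$ and $g$ from Section \ref{sec:lower}. As there, a diffeomorphism $\Phi$ defines a new manifold $\Phi^{-1}(M_0)$ and a measure on it. Both choices of $\Phi$ below are $C^1$-close to the identity, and their derivatives of orders $1,\dots,k$ are bounded.

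First take $\Phi(x)=x+cr^k\chi((x-p_0)/r)e_{d+1}$ and $\nu=g$. The manifold moves by at least $cr^k$. By convexity, the squared Hellinger distance is at most $Cr^d\min\{1,r^{2k}/\sigma^2\}$. The choice $r=c\max\{(\sigma^2/n)^{1/(2k+d)},n^{-1/d}\}$ gives the last two terms.

For the first term we use opposite oscillations, as in \cite{GPVWb}. For an integer $\Lambda\ge2$, let
\[
\Phi_\pm(x)=\Big(1\pm c\Lambda^{-k}\chi_0(|x|)\,\re\Big[\Big(\frac{x_1+ix_2}{|x|}\Big)^{\Lambda}\Big]\Big)x ,
\]
where $\chi_0$ is a smooth cutoff supported in $[\frac14,\frac34]$ that equals $1$ near $\frac12$. Near $e_1/2$, the two resulting manifolds lie on opposite sides of $M_0$, so their distance is at least $c\Lambda^{-k}$.

Rotation by $\pi/\Lambda$ in the $(x_1,x_2)$-plane exchanges the two measures $\mu_\pm$. It does not have the eigenvalue $-1$ on polynomials of degree less than $\Lambda$. So $\mu_+$ and $\mu_-$ have the same moments of order less than $\Lambda$, and
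\[
|L_{\mu_+-\mu_-}(i\xi)|\le2|\xi|^\Lambda/\Lambda!\le2e^{-\Lambda}\qquad(|\xi|\le\Lambda/e^2).
\]
Let $\lambda$ be uniform on a centred cube of side $C/\Lambda$, so that $|L_\lambda(i\xi)|\le1/e$ for $|\xi|\ge\Lambda/e^2$. Take $\nu=\lambda^{*m}*g$ with $m=\lfloor c\sigma\Lambda\rfloor$. By Fourier inversion, the data densities differ by at most $C\sigma^{-D}e^{-c\sigma\Lambda}$ in $L^1$. This is at most $1/n$ for $\Lambda=\lceil C\sigma^{-1}\log(n/\sigma)\rceil$, and Le Cam's bound applies. \qed

\section{A Possible Application}\label{sec:app}

The parameter $\beta$ in Theorem \ref{thm:main} lets us treat data that violate the model. We illustrate this with unbounded noise and outliers.

\begin{corollary}
Let $M\in\cC^\omega(A)$, and let $Y\sim\mu$ satisfy Assumption 2. Let $Z$ be centred and independent of $Y$, with $\Pr(|Z|>t)\le2e^{-t^2/s^2}$ for all $t>0$, where $s\le1$. Suppose that each sample is, with probability $1-\varepsilon$, a copy of $Y+Z$, and is otherwise drawn from an arbitrary law. Run Estimator 1 with $\sigma\le\sigma_0$. Then, with probability at least $1-\alpha$,
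\[
d_H(\widehat M,M)\le\sigma^{-C}\Big(\sqrt{\log(2/\alpha)/n}+\varepsilon+e^{-\sigma^2/(8s^2)}\Big)^{1-C\bs}.
\]
\end{corollary}

\begin{proof}
Let $\nu$ be the law of $Z^\circ=Z1_{|Z|\le\sigma/2}-\E[Z1_{|Z|\le\sigma/2}]$. It is centred and supported in $B(0,\sigma)$. By the Cauchy--Schwarz inequality,
\[
\E|Z-Z^\circ|\le2\E\big[|Z|1_{|Z|>\sigma/2}\big]\le4e^{-\sigma^2/(8s^2)}.
\]
So Theorem \ref{thm:main} applies with $\beta=4\varepsilon+4e^{-\sigma^2/(8s^2)}$.
\end{proof}

Take $\sigma=\sigma_0$ and $\varepsilon=0$. For an analytic manifold, any sub-Gaussian noise of scale $s$ then leaves an error of at most $Ce^{-c/s^2}$ as $n\to\infty$. Every fixed power of $s$ is reached with a number of samples polynomial in $1/s$. This covers Gaussian noise with an unknown and arbitrarily anisotropic covariance, and it should be compared with the bias of order $s^2$ in \cite{FILNa,LY}.

\appendix
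\section{Preliminaries}

\subsection{Division of holomorphic functions}

The following lemma is classical; we include its short proof.

\begin{lemma}\label{lem:div}
Let $f,g$ be holomorphic near the disc $|z-z_0|\le r$, with $g(z_0)\ne0$. Suppose that $|fg|\le B$ and $|g|\le B'$ on the disc, where $B'\ge1$. Then, for $\theta<1$ and $|z-z_0|\le\theta r$,
\[
|f(z)|\le B\,\big(B'/|g(z_0)|\big)^{(1+\theta)/(1-\theta)}.
\]
\end{lemma}

\begin{proof}
On the boundary circle, $\log|f|\le\log B+\log(B'/|g|)$. The last term is nonnegative. Since $\log|g|$ is subharmonic, the mean of this term is at most $\log(B'/|g(z_0)|)$. Now bound $\log|f(z)|$ by its Poisson integral, whose kernel is at most $(1+\theta)/(1-\theta)$.
\end{proof}

\subsection{Consequences of having a defining map}

\begin{lemma}\label{lem:geo}
Let $M,M'$ both lie in $\cC^k(A)$, or both lie in $\cC^\omega(A)$. Let $F$ be the defining map of $M$.
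\begin{enumerate}
\item[(a)] For $p\in M$ and $|\omega|=1$, we have $|\omega-\Pi_p\omega|^2\le C(H_M(\omega)-\omega\cdot p)$.
\item[(b)] Let $d_H(M,M')\le\epsilon\le1/2$. Put $\Lambda=\epsilon^{-1/k}$ in the first case and $\Lambda=\log(1/\epsilon)$ in the second. Then the restriction of $F$ to $M'$ is $C\epsilon\Lambda$-Lipschitz. Moreover, for $p\in M$ and $p'\in M'$,
\[
\sin\angle_{\max}(T_pM,T_{p'}M')=\|\Pi_p-\Pi'_{p'}\|\le C(\epsilon\Lambda+|p-p'|).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $p\in M$, the map $DF(p)$ vanishes on $T_pM$, and the lower bound on $|F|$ gives $|DF(p)v|\ge|\Pi_pv|/A$. Apply the implicit function theorem to $DF(p)^TF$, which takes values in $(T_pM)^\perp$. In a neighbourhood of $p$ of fixed size, its zero set is a connected graph
\[
\{p+v+\phi_p(v):\ v\in T_pM,\ |v|<c\},\qquad\phi_p(0)=0,\quad D\phi_p(0)=0.
\]
The function $\phi_p$ has bounded derivatives up to order $k$, respectively a bounded holomorphic extension to a complex ball of fixed radius. The part of $M$ in this neighbourhood is a nonempty, open and closed subset of the graph, so it is the whole graph.

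(a) Take $v=c'(\omega-\Pi_p\omega)$ with $c'$ small. Since $|\phi_p(v)|\le C|v|^2$, we get $H_M(\omega)\ge\omega\cdot p+(c'-Cc'^2)|\omega-\Pi_p\omega|^2$.

(b) For unit vectors $v\in T_{p'}M'$ and $e$, let $g(t)=e\cdot F(p'+tv+\phi'_{p'}(tv))$. Then $|g(t)|\le C\epsilon$ for real $|t|\le c$. In the first case $|g^{(k)}|\le C$, and the Landau--Kolmogorov inequality on an interval of length $c\epsilon^{1/k}$ gives $|g'(0)|\le C\epsilon\Lambda$. In the second case $g$ is holomorphic and bounded for $|t|\le c$. The two-constants theorem on the two half-discs gives $|g(t)|\le C\epsilon^{1-C|t|}$, and Cauchy's estimate on $|t|=c/\Lambda$ gives the same bound on $g'(0)$.

Thus $|DF(p')v|\le C\epsilon\Lambda$. For nearby points of $M'$, the Lipschitz bound follows by integration along the graph. For distant points it follows from $|F|\le C\epsilon$. Finally, $|\Pi_pv|\le A|DF(p)v|\le C(\epsilon\Lambda+|p-p'|)$, and the two tangent spaces have the same dimension.
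\end{proof}

\begin{lemma}\label{lem:UG}
Let $M\in\cC^\omega(A)$. There are holomorphic maps $U:\Omega_c\to\mathbb C^D$ and $G:\Omega_c\to\mathbb C$ that are real on $\R^D$, vanish on $M$, and have the following properties:
\begin{enumerate}
\item[(a)] $U$ and its first two derivatives are bounded by $C$, and $DU(p)=\Pi_p$ for $p\in M$.
\item[(b)] $|G(x+iy)|\le C(1+|x|^2)$ and $\re G(x+iy)\ge c\dist(x,M)^2-C|y|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $S=DF^TDF$ and $r=D-d$. Let $e_i(S)$ be the $i$th elementary symmetric function of the eigenvalues of $S$, which is a polynomial in the entries of $S$. At $p\in M$, the matrix $S$ has kernel $T_pM$, and its other $r$ eigenvalues are at least $A^{-2}$. The Cayley--Hamilton theorem on the normal space gives, at $p$,
\[
QS=e_r(S)\,\Pi_p,\qquad\text{where}\quad Q=\sum_{i=1}^r(-1)^{i-1}e_{r-i}(S)S^{i-1}.
\]
Define
\[
U=\frac{Q\,DF^TF}{e_r(S)+F\cdot F},\qquad G(\zeta)=(1+\zeta\cdot\zeta)\,F(\zeta)\cdot F(\zeta).
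\]
On $\R^D$, both terms of the denominator are nonnegative. The first is at least $c$ near $M$, and the second is at least $c$ elsewhere. So the denominator stays away from zero on a thin tube. Now (a) follows from Cauchy's estimates and from $F(p)=0$.

On $\R^D$ we have $G(x)\ge c\dist(x,M)^2$. The second derivatives of $G$ are $O(1+|x|^2)=O(1+\dist(x,M)^2)$. In the Taylor expansion of $G(x+iy)$ in $y$, the linear term is purely imaginary. This gives (b) on a thin tube.
\end{proof}

\begin{remark}\label{rem:all}
A compact $C^k$ manifold has a defining map, built from local equations and a partition of unity. For a real-analytic $M$, let $s:\R^D\to S^D\subset\R^{D+1}$ be the inverse stereographic projection. By Cartan's Theorem A \cite{Ca} and compactness, finitely many real-analytic functions on $\R^{D+1}$ generate the ideal of $s(M)$ at every point of $S^D$. They extend holomorphically to a complex neighbourhood of $S^D$, and $s$ maps a thin tube $\Omega_r$ into a compact part of that neighbourhood. Their compositions with $s$ form a defining map, so $M\in\cC^\omega(A)$ for some $A$.
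\end{remark}

\end{document}
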